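\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{On cyclic and transitive regular parallelisms of $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular parallelism of $\PG(3,q)$ is a partition of the set of lines into regular spreads. It is cyclic if a single collineation permutes its spreads in one cycle. In 1998, Penttila and Williams found a dual pair of cyclic regular parallelisms for every $q\equiv2\pmod 3$. We prove that there are no others, for any $q$. The same holds for regular parallelisms whose spreads are permuted transitively by a subgroup of $\PGL(4,q)$.
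\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=p^h$ with $p$ prime, and $v=q^2+q+1$. A {\em spread} of $\PG(3,q)$ is a set of $q^2+1$ pairwise disjoint lines. It is {\em regular} if its lines are the one-dimensional subspaces for some $\F_{q^2}$-structure on $\F_q^4$. A {\em parallelism}, or {\em packing}, is a partition of the set of all lines into $v$ spreads. Parallelisms exist for every $q$ \cite{Beu,Den72}. A parallelism is {\em regular} if all its spreads are regular, and {\em cyclic} if a cyclic group of collineations permutes its spreads transitively.

Regular parallelisms give translation planes of order $q^4$ admitting $\SL(2,q)$ \cite{JJ,Lun,Wal}, and they have proved hard to find; see \cite{Joh}. The first examples were the two parallelisms of $\PG(3,2)$, two of $\PG(3,8)$ due to Denniston \cite{Den73}, and two of $\PG(3,5)$ due to Prince \cite{Pri}. All six are cyclic. Penttila and Williams \cite{PW} placed them in an infinite family, consisting of a cyclic regular parallelism $\cP_q$ and its dual for each $q\equiv2\pmod3$. (The dual is the image under a polarity.) This leaves the following question.

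\begin{ques}\label{Q1.1}
For which $q$ does $\PG(3,q)$ have a cyclic regular parallelism? Is there one outside the Penttila--Williams family?
\end{ques}

The case $q\equiv1\pmod3$ is excluded for an elementary reason, recalled in Lemma~\ref{L4.1}. For the other $q$, as far as we know, an answer was available only for a few small fields, through searches such as those in \cite{Bet,Den73,Pri}. We answer the question for all $q$.

\begin{thm}\label{T1.2}
Let $\cP$ be a regular parallelism of $\PG(3,q)$, and let $G$ be a group of collineations which permutes the spreads of $\cP$ transitively. Assume that
\begin{itemize}
\item[(i)] $G$ is cyclic, or
\item[(ii)] $G\le\PGL(4,q)$.
\end{itemize}
Then $q\equiv2\pmod3$, and $\cP$ is projectively equivalent to $\cP_q$ or to its dual.
\end{thm}

\begin{rmk}\label{R1.3}
If $G$ is any transitive group of collineations of $\cP$, the number of orbits of $G\cap\PGL(4,q)$ on the spreads divides both $h$ and $v$. So when $\gcd(h,v)=1$, and in particular when $q$ is prime, Theorem~\ref{T1.2} classifies all transitive regular parallelisms.
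\end{rmk}

\begin{rmk}\label{R1.4}
Some hypothesis of symmetry is needed, since $\PG(3,5)$ has further regular parallelisms \cite{TZ}. We do not decide whether $q\equiv2\pmod3$ is necessary for the existence of an arbitrary regular parallelism.
\end{rmk}

The proof of part (i) has two steps.
\begin{itemize}
\item[(1)] Through the Klein correspondence, each regular spread defines a quadratic form of rank $4$ in six variables. For a regular parallelism, the $(q-1)$st powers of these forms add up to the zero function. As in Hermite's criterion for permutation polynomials \cite[Theorem~7.4]{LN}, this forces certain coefficients to vanish.
\item[(2)] In the cyclic case, these are coefficients of the $(q-1)$st power of a single form. Two of them can be evaluated in closed form in every characteristic, and together they determine the parallelism.
\end{itemize}
Part (ii) is then reduced to part (i) by inspecting subgroups of $\SL(4,q)$. The groups of transitive parallelisms are studied in greater generality by Johnson and Montinaro \cite{JM}.

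Section 2 fixes coordinates and collects some lemmas. Section 3 proves the power sum identity. Parts (i) and (ii) of the theorem are proved in Sections 4 and 5, respectively.

\section{Preliminaries}

Let $K=\F_{q^3}$, and let $\Tr$ and $\N$ be the trace and the norm from $K$ to $\F_q$. For $a\in K$ we write $a_i=a^{q^i}$, with subscripts taken modulo $3$. Put
\[
T=\{\mu\in K:\N(\mu)=1\},\qquad U=\{s\in K:\Tr(s)=0\}.
\]
Note that $|T|=v\equiv1\pmod p$. The coefficient of a monomial $M$ in a polynomial $F$ is written $[M]F$. For an $\F_q$-space $E$, put $\overline E=E\otimes\Fb$. A binary quadratic form over $\Fb$ is {\em degenerate} if its two linear factors are linearly dependent, or equivalently, if its polar form is singular.

Let $V=K\oplus K$, with the quadratic form and polar form
\[
Q(x,y)=\Tr(xy),\qquad \langle(x,y),(x',y')\rangle=\Tr(xy'+x'y).
\]
The functions $x_i,y_i$ extend to coordinates $X_i,Y_i$ ($i=0,1,2$) on $\overline V$, in which $Q=X_0Y_0+X_1Y_1+X_2Y_2$.

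Take $W=\F_qe\oplus K$ as the vector space of $\PG(3,q)$. Fix an isomorphism $\bigwedge^3K\cong\F_q$, and identify $e\wedge x+\eta\in\bigwedge^2W$, where $\eta\in\bigwedge^2K$, with the pair $(x,y)\in V$ such that $u\wedge\eta=\Tr(uy)$ for all $u\in K$. Then $Q=0$ is the Klein quadric. For $\mu\in T$, the map $te+u\mapsto te+\mu u$ induces the isometry
\begin{equation}\label{2.1}
\mu\cdot(x,y)=(\mu x,\mu^{-1}y).
\end{equation}

We use the following standard facts on the Klein correspondence \cite[Chapters 15 and 17]{Hir}. The lines of $\PG(3,q)$ correspond to the $v(q^2+1)$ singular points of $Q$. Every similarity of $Q$ is induced by a projectivity or a linear correlation of $\PG(3,q)$. The regular spreads correspond to the sets of singular points of the elliptic $4$-dimensional subspaces $E\subset V$. These are the subspaces $E=\ell^\perp$ with $\ell$ anisotropic of dimension $2$. For such an $E$, write $z=z_E+z_\ell$ according to $V=E\oplus\ell$, and define
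\[
Q_E(z)=Q(z_E)=Q(z)-Q(z_\ell).
\]

\begin{lem}\label{L2.1}
A collineation which preserves a parallelism and fixes a plane $\pi$ pointwise is the identity.
\end{lem}

\begin{proof}
Each spread contains exactly one line of $\pi$, so each spread of the parallelism is fixed. A line and its image therefore lie in the same spread. They have a common point in $\pi$, so they are equal.
\end{proof}

\begin{lem}\label{L2.2}
Let $F\in\Fb[X_0,X_1,X_2,Y_0,Y_1,Y_2]$ be homogeneous and vanish on $V$. Then $[M]F=0$ for every monomial $M$ whose exponents are all less than $q$.
\end{lem}

\begin{proof}
Let $Z_1,\dots,Z_6$ be $\F_q$-valued coordinates on $V$. Reduction modulo the polynomials $Z_k^q-Z_k$ gives $F=\sum_kF_k\cdot(Z_k^q-Z_k)$ with $\deg F_k\le\deg F-q$. Comparing the terms of top degree, we get $F\in(Z_1^q,\dots,Z_6^q)$. Each $Z_k^q$ is a linear combination of the $X_i^q$ and $Y_i^q$, and the claim follows.
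\end{proof}

The next lemma is a variant of a determinant identity of Glynn \cite{Gly}.

\begin{lem}\label{L2.3}
The following hold over $\Fb$.
\begin{itemize}
\item[(i)] $[Z_1^{q-1}Z_2^{q-1}]\bigl((aZ_1+bZ_2)(cZ_1+dZ_2)\bigr)^{q-1}=(ad-bc)^{q-1}$.
\item[(ii)] Let $L,L'$ be independent linear forms in $Z_1,Z_2,Z_3$ with common zero $w\ne0$. There is a constant $C\ne0$ such that
\[
[Z_1^{q-1-f_1}Z_2^{q-1-f_2}Z_3^{q-1-f_3}](LL')^{q-1}=Cw_1^{f_1}w_2^{f_2}w_3^{f_3}
\]
for all integers $f_i\ge0$ with $f_1+f_2+f_3=q-1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\binom{q-1}i\equiv(-1)^i\pmod p$, both sides equal $\sum_{i=0}^{q-1}(ad)^i(bc)^{q-1-i}$.

(ii) For a form $g$ of degree $q-1$, let
\[
\Theta(g)=[(Z_1Z_2Z_3)^{q-1}]\,g\,(LL')^{q-1}.
\]
Since $L^q$ and $L'^q$ lie in $(Z_1^q,Z_2^q,Z_3^q)$, the functional $\Theta$ vanishes on the forms in the ideal $(L,L')$. These are exactly the forms with $g(w)=0$. Hence $\Theta(g)=Cg(w)$ for some constant $C$. Suppose, say, that $w_3\ne0$. Then $L$ and $L'$ stay independent on $Z_3=0$, so $\Theta(Z_3^{q-1})\ne0$ by (i). Thus $C\ne0$. Now take $g=Z_1^{f_1}Z_2^{f_2}Z_3^{f_3}$.
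\end{proof}

Finally, we describe the Penttila--Williams parallelism in our coordinates. Let
\[
\ell_0=\{(s,s^q):s\in U\},\qquad E_0=\ell_0^\perp=\{(x,y):x^{q^2}+y\in\F_q\}.
\]

\begin{prop}[\cite{PW}]\label{P2.4}
If $q\equiv2\pmod3$, the subspaces $\mu\cdot E_0$, $\mu\in T$, define a cyclic regular parallelism $\cP_q$.
\end{prop}

\begin{proof}
We include a short verification. Cubing is a bijection of $\F_q$ and of $K$. If $s\in U$ and $\Tr(s^{1+q})=0$, then $s^3=\N(s)$, so $s\in\F_q\cap U=\{0\}$. Hence $\ell_0$ is anisotropic.

By counting, it remains to show that for a singular vector $(x,y)\ne0$ there is at most one $\mu\in T$ with $(\xi,\eta)=\mu\cdot(x,y)\in E_0$. Given such a $\mu$, put $t=\xi_2+\eta\in\F_q$ and $z=xy=\xi(t-\xi_2)$. Expanding $\N(\eta)=\prod_i(t-\xi_i)$ and using $\Tr(z)=0$, we find
\[
t^3=\N(x)+\N(y).
\]
So $(x,y)$ determines $t$. If $y=0$ then $\xi=t$, and if $x=0$ then $\eta=t$; in both cases $\mu$ is determined. Otherwise $z\in U\setminus\{0\}$, so $z\notin\F_q$. From $t\xi_0=z_0+\xi_0\xi_2$ and $t\xi_2=z_2+\xi_2\xi_1$ we obtain $(t^2-z_2)\xi=tz+\N(x)$. This determines $\xi$, and hence $\mu$.
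\end{proof}

\section{A power sum}

No symmetry is assumed in this section.

\begin{prop}\label{P3.1}
Let $E_1,\dots,E_v$ be the elliptic subspaces of a regular parallelism. Then
\[
\sum_{j=1}^vQ_{E_j}(z)^{q-1}=0\qquad\text{for all } z\in V.
\]
\end{prop}

\begin{proof}
Let $z\ne0$, and let $m$ be the number of $j$ with $Q_{E_j}(z)=0$. We count the singular points of $z^\perp$ in two ways.

There are $1+q(q+1)^2$ of them if $z$ is singular, and $(q+1)(q^2+1)$ otherwise. Both numbers are congruent to $q+1$ modulo $q^2$.

On the other hand, each singular point lies in exactly one $E_j$, and $z^\perp\cap E_j=z_{E_j}^\perp\cap E_j$. This subspace contains $q+1$ singular points if $Q_{E_j}(z)\ne0$. If $Q_{E_j}(z)=0$, it contains $1$ or $q^2+1$ of them. Therefore
\[
(q+1)(v-m)+m\equiv q+1\pmod{q^2},
\]
which gives $m\equiv1\pmod q$. The sum in question equals $v-m$, and this is $0$ in $\F_q$.
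\end{proof}

\section{The case of a cyclic group}

In this section $\cP$ is a regular parallelism, and $G$ is a cyclic group of collineations which is transitive on its spreads. In particular, $v$ divides $|G|$.

\subsection{A normal form}
The first reduction is standard.

\begin{lem}\label{L4.1}
We have $q\not\equiv1\pmod3$, and in suitable coordinates $G$ is the group $T$ acting by \eqref{2.1}.
\end{lem}

\begin{proof}
If $q\ne4$, Zsigmondy's theorem \cite{Zsi} gives a prime $r$ modulo which $p$ has order $3h$. If $q=4$, take $r=7$ and replace $G$ by $G\cap\PGL(4,4)$, which is still transitive because $v$ is odd. In either case $r\mid v$ and $r\nmid h(q-1)$.

An element of order $r$ in $G$ is thus represented by a linear map $g$ of order $r$. Since $q$ has order $3$ modulo $r$, we may choose coordinates with $g(te+u)=te+\zeta u$, where $\zeta\in K$ has order $r$.

Let $\gamma$ be a semilinear map representing an element of $G$. Then $\gamma g\gamma^{-1}=cg$ with $c\in\F_q^*$ and $c^r=1$, so $c=1$. Hence $\gamma$ preserves $\F_qe$ and $K$, and it commutes with multiplication by $\zeta$ on $K$. If $q\ne4$, then $\F_p(\zeta)=K$. If $q=4$, then $\gamma$ is linear and $\F_q(\zeta)=K$. So $\gamma$ is $K$-linear on $K$, and up to a scalar it is $te+u\mapsto te+\lambda u$ for some $\lambda\in K^*$.

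This identifies $G$ with a subgroup of $K^*$. By Lemma~\ref{L2.1}, $G\cap\F_q^*=1$. Thus $|G|=v$ and $G=T$. Finally, $T\cap\F_q^*=1$ means that $q\not\equiv1\pmod3$.
\end{proof}

The elliptic subspaces of $\cP$ are now $\mu\cdot E$, $\mu\in T$, for one subspace $E=\ell^\perp$. As $\ell$ is anisotropic, it projects injectively to the first coordinate of $V$. The isometries $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, $\lambda\in K^*$, commute with $T$, and $K^*$ is transitive on the $2$-dimensional subspaces of $K$. So we may assume that the projection of $\ell$ is $U$. Every $\F_q$-linear map $U\to K$ is a $K$-linear combination of $s^q$ and $s^{q^2}$, whence
\begin{equation}\label{4.1}
\ell=\{(s,\alpha s^q+\beta s^{q^2}):s\in U\}
\end{equation}
for some $\alpha,\beta\in K$, not both zero.

It follows that $(x,y)\in E$ if and only if $y+\beta_1x_1+\alpha_2x_2\in\F_q$. Thus $\overline E$ has the equations
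\begin{equation}\label{4.2}
Y_0+\beta_1X_1+\alpha_2X_2=Y_1+\beta_2X_2+\alpha_0X_0=Y_2+\beta_0X_0+\alpha_1X_1,
\end{equation}
while $\overline\ell$ has the equations
\begin{equation}\label{4.3}
X_0+X_1+X_2=0,\qquad Y_i=\alpha_iX_{i+1}+\beta_iX_{i+2}\quad(i=0,1,2).
\end{equation}

\subsection{Two coefficients}

\begin{lem}\label{L4.2}
Let $M=\prod_{i=0}^2X_i^{m_i}Y_i^{n_i}$, where $0\le m_i,n_i<q$ and
\[
\sum_{i=0}^2(m_i-n_i)q^i\equiv0\pmod v.
\]
Then $[M]Q_E^{q-1}=0$.
\end{lem}

\begin{proof}
The homogeneous polynomial $F(z)=\sum_{\mu\in T}Q_E(\mu\cdot z)^{q-1}$ vanishes on $V$ by Proposition~\ref{P3.1}. So $[M]F=0$ by Lemma~\ref{L2.2}. The congruence says that $M$ is fixed by $T$. Hence $[M]F=v\,[M]Q_E^{q-1}=[M]Q_E^{q-1}$.
\end{proof}

\begin{prop}\label{P4.3}
The restriction of $X_1Y_1+X_2Y_2$ to $\overline\ell$ is degenerate.
\end{prop}

\begin{proof}
Let $\Pi\subset\overline V$ be the subspace $X_1=X_2=Y_1=Y_2=0$. Apply Lemma~\ref{L4.2} with $M=X_0^{q-1}Y_0^{q-1}$. By Lemma~\ref{L2.3}(i), the restriction of $Q_E$ to $\Pi$ is degenerate. So there is a vector $z\in\Pi\setminus\{0\}$ with $\langle z_E,z'\rangle=0$ for all $z'\in\Pi$, that is, with $z_E\in\Pi^\perp$.

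With respect to $\overline V=\Pi\oplus\Pi^\perp$, the vector $z_\ell=z-z_E$ has components $z$ and $-z_E$. In particular, $z_\ell\ne0$. The form $X_1Y_1+X_2Y_2$ is $Q$ composed with the projection onto $\Pi^\perp$. For $z''\in\overline\ell$, its polar form at $(z_\ell,z'')$ is therefore $\langle-z_E,z''\rangle=0$.
\end{proof}

\begin{prop}\label{P4.4}
If $q>3$, then $\alpha\beta=0$.
\end{prop}

\begin{proof}
Let $M=X_0^3Y_1^{q-2}Y_2^{q-3}$. Its exponents are less than $q$, and
\[
3-(q-2)q-(q-3)q^2=(3-q)v.
\]
So $[M]Q_E^{q-1}=0$ by Lemma~\ref{L4.2}.

Over $\Fb$ we have $Q_E=Q-LL'$, where $L,L'$ are independent linear forms whose common kernel is $\overline E$. To compute the coefficient of $M$, we may set $X_1=X_2=Y_0=0$. Then $Q$ vanishes, and \eqref{4.2} becomes
\[
Y_1+\alpha X_0=Y_2+\beta X_0=0.
\]
Thus $L$ and $L'$ remain independent, and their common zero is $(X_0,Y_1,Y_2)=(1,-\alpha,-\beta)$. Lemma~\ref{L2.3}(ii) with $(f_1,f_2,f_3)=(q-4,1,2)$ gives
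\[
0=[M]Q_E^{q-1}=-C\alpha\beta^2,\qquad C\ne0.\qedhere
\]
\end{proof}

\subsection{The case $q\ne3$}

We first check that $\alpha\beta=0$ also holds for $q=2$. By \eqref{4.3}, the restriction of $Q$ to $\overline\ell$ is $\sum_i(\alpha_i+\beta_{i+1})X_iX_{i+1}$, and the three products $X_iX_{i+1}$ are linearly independent on $\overline\ell$. The space $U\cong\F_2^2$ has only one anisotropic form. By the proof of Proposition~\ref{P2.4}, it is $\Tr(s^{1+q})$. Hence $\alpha+\beta^2=1$.

In characteristic $2$, the three products have the same nonzero polar form on $\overline\ell$. Proposition~\ref{P4.3} therefore gives $\alpha_1+\beta_1=\alpha_2+\beta_2$, that is, $\alpha+\beta\in\F_2$. So $\beta^2+\beta\in\F_2$, and $\beta\in\F_4\cap\F_8=\F_2$. Then $\alpha=1+\beta$ and $\alpha\beta=0$.

Now let $q\ne3$ be arbitrary. On $\overline\ell$ we have
\[
X_1Y_1+X_2Y_2=
\begin{cases}
-(X_0+X_1)(\alpha_2X_0+\alpha_1X_1)&\text{if }\beta=0,\\
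-(X_0+X_2)(\beta_1X_0+\beta_2X_2)&\text{if }\alpha=0.
\end{cases}
\]
By Proposition~\ref{P4.3}, $\alpha_1=\alpha_2$ in the first case and $\beta_1=\beta_2$ in the second. So the nonzero one of $\alpha,\beta$ is some $c\in\F_q^*$.

The similarity $(x,y)\mapsto(x,c^{-1}y)$ takes $\ell$ to $\ell_0$ or to $\{(s,s^{q^2}):s\in U\}$, and the isometry $(x,y)\mapsto(y,x)$ interchanges these two subspaces. Both maps normalize $T$. Hence, after a projectivity or a linear correlation, we have $\ell=\ell_0$.

If $3\mid q$, then $\ell_0$ contains the singular vector $(1,1)$, which is impossible. By Lemma~\ref{L4.1}, $q\equiv2\pmod3$, and $\cP$ has been transformed into $\cP_q$.

\subsection{The case $q=3$}

This case is covered by the computer classification in \cite{Bet}, but it can also be excluded by hand.

For $\lambda\in K$, let $f_\lambda$ be the restriction of $\Tr(\lambda xy)$ to $\ell$, and let $D(\lambda)\in\F_3$ be its discriminant. Thus $D(\lambda)=1$ if $f_\lambda$ is hyperbolic, and $D(\lambda)=-1$ if $f_\lambda$ is anisotropic.

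The restrictions $\psi_i$ of $Q-X_iY_i$ to $\ell$ are conjugate forms with values in $K$. They are degenerate by Proposition~\ref{P4.3}, and their sum is $-Q|_\ell$. Put $\lambda'=\lambda+\Tr(\lambda)$. Then $f_\lambda=-\sum_i\lambda_i'\psi_i$. The discriminant is a quadratic form which vanishes at each $\psi_i$, so
\begin{equation}\label{4.4}
D(\lambda)=\Tr(\rho\lambda_1'\lambda_2')
\end{equation}
for some $\rho\in K$, with $\Tr(\rho)=D(1)=-1$. Since $\rho\ne0$ and $\lambda\mapsto\lambda'$ is bijective, $D$ is a nondegenerate form on $K$. Consequently $f_\lambda\ne0$ for $\lambda\ne0$.

\begin{lem}\label{L4.5}
Let $\kappa\in K\setminus\F_3$. Up to order, the three forms $f_{1/(\kappa+t)}$, $t\in\F_3$, have discriminants $(1,1,-1)$ or $(1,0,0)$. In the second case, the sum of the two degenerate forms is isotropic.
\end{lem}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F_3$. For a subspace $A\subset V$, put
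\[
S(A)=\sum_{\substack{(x,y)\in A\\ Q(x,y)=0}}\chi(\Tr(\kappa xy))=\frac13\sum_{t\in\F_3}\sum_{(x,y)\in A}\chi\bigl(\Tr((\kappa+t)xy)\bigr).
\]
Then $S(V)=27$. The product $xy$ is fixed by $T$, and the $13$ subspaces $\mu\cdot E$ partition the nonzero singular vectors. Hence $S(E)=1+26/13=3$.

For $\lambda\ne0$ we have
\begin{align*}
\sum_{(x,y)\in E}\chi(\Tr(\lambda xy))&=\frac19\sum_{(a,b)\in\ell}\ \sum_{x,y\in K}\chi(\Tr(\lambda xy+bx+ay))\\
&=3\sum_{z\in\ell}\chi(-f_{1/\lambda}(z)).
\end{align*}
So the Gauss sums of the three forms add up to $3$. The Gauss sum of a nonzero binary form over $\F_3$ is $3$ or $-3$ if the discriminant is $1$ or $-1$, respectively. The degenerate forms $L^2$ and $-L^2$ have the two opposite sums $\pm3\sqrt{-3}$, independently of the linear form $L\ne0$. This leaves only the two stated patterns. In the second, the degenerate forms are $L^2$ and $-L'^2$, whose sum is isotropic.
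\end{proof}

Let $\theta\in K$ be a root of $Z^3-Z-1$; the other roots are $\theta\pm1$. Using $\Tr(1)=\Tr(\theta)=0$ and $\Tr(\theta^2)=-1$, we obtain the following table, which is valid for each of the three roots.
\[
\begin{array}{c|c|c}
\lambda&\lambda'&\lambda_1'\lambda_2'\\ \hline
1/\theta&\theta^2+1&(\theta-1)^2\\
1/(\theta+1)+1/(\theta-1)&1-\theta^2&\theta\\
1/(\theta^2-1)&\theta&\theta^2-1\\
1/(\theta^2+1)&-\theta^2-\theta&\theta-1
\end{array}
\]
Since $\Tr(\rho)=-1$, we can choose $\theta$ with $\Tr(\rho\theta)=0$. Put $a=\Tr(\rho\theta^2)$ and $\tau=\theta+1$, so that $\Tr(\rho\tau)=-1$ and $\Tr(\rho\tau^2)=a-1$. By \eqref{4.4} and the first row,
\[
D\Bigl(\frac1{\tau-1}\Bigr)=a-1,\qquad D\Bigl(\frac1\tau\Bigr)=a,\qquad D\Bigl(\frac1{\tau+1}\Bigr)=a-1.
\]
\begin{itemize}
\item If $a=0$, these values are $(-1,0,-1)$, contrary to Lemma~\ref{L4.5}.
\item If $a=1$, the first and third forms are degenerate. By the second row, their sum has discriminant $\Tr(\rho\tau)=-1$, again contrary to Lemma~\ref{L4.5}.
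\item If $a=-1$, the last two rows give $D(1/(\tau^2-1))=-1$ and $D(1/(\tau^2+1))=0$. This contradicts Lemma~\ref{L4.5} with $\kappa=\tau^2$.
\end{itemize}
Hence $q=3$ does not occur, and Theorem~\ref{T1.2}(i) is proved.

\section{The case $G\le\PGL(4,q)$}

We need the following coarse form of the lists of maximal subgroups.

\begin{lem}[{\cite[Tables 8.3, 8.4, 8.8 and 8.9]{BHR}}]\label{L5.1}
Let $n\in\{3,4\}$, and let $H$ be a maximal subgroup of $\SL(n,q)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $n=4$ and $H$ fixes a point or a plane; or $n=3$ and $H$ has order $3v$ and contains a cyclic normal subgroup of order $v$.
\item[(b)] Every prime divisor of $|H|$ divides $30q(q^4-1)$.
\item[(c)] $H$ contains $\SL(n,q_0)$ or $\SU(n,q_0)$, naturally embedded, as a normal subgroup of index dividing $n$, where $\F_{q_0}$ is a proper subfield of $\F_q$.
\item[(d)] $q$ is prime, and $H$ modulo scalars is $\PSL(2,7)$ or $A_7$.
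\end{itemize}
\end{lem}

\begin{lem}\label{L5.2}
In Lemma~\ref{L5.1}, suppose that $q>2$ and $v$ divides $|H|$. Then either {\rm(a)} holds, or $q=4$ and {\rm(c)} holds with $\SL(n,2)$.
\end{lem}

\begin{proof}
Let $v'=v/\gcd(3,v)$. Since $9\nmid v$, the order of $q$ modulo each prime divisor of $v'$ is $3$. So $v'>1$ is coprime to $30q(q^4-1)$, and (b) is excluded. In case (d) we would have $v'=7$ with $q$ prime, that is, $q=2$.

In case (c), $v'$ divides $q_0^2+q_0+1$ for $\SL(n,q_0)$, and it divides $q_0^2-q_0+1$ for $\SU(n,q_0)$. Hence $v/3\le q+\sqrt q+1$. As $q$ is not prime, this forces $q=4$. Then $v'=7$, which rules out $\SU(n,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}{\rm(ii)}]
By part (i), it is enough to find a cyclic subgroup of $G$ which is transitive on the spreads. For $q=2$ there is one, because $v=7$ is prime. Let $q>2$.

Since $v$ is odd, $G\cap\PSL(4,q)$ is transitive, so we may assume $G\le\PSL(4,q)$. By Lemma~\ref{L2.1}, $G$ is a proper subgroup. Apply Lemma~\ref{L5.2} to a maximal subgroup of $\SL(4,q)$ containing its preimage. In the exceptional case $q=4$, the group $G$ preserves a subgeometry $\PG(3,2)$. Its $35$ lines would be shared equally among the $21$ spreads, which is impossible. So $G$ fixes a point or a plane. Passing to the dual if necessary, we assume that it fixes a plane $\pi$.

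Each spread contains exactly one line of $\pi$, so $G$ acts on the spreads as it does on the lines of $\pi$. By Lemma~\ref{L2.1}, the action on $\pi$ is faithful.

Suppose that $q\equiv1\pmod3$. Then $3\mid v$, and a Sylow $3$-subgroup $S$ of $G$ fixes no line of $\pi$. Let $W'\subset W$ be the $3$-dimensional subspace underlying $\pi$, and lift $S$ to the group of linear maps which act trivially on $W/W'$. By Maschke's theorem, $S$ is irreducible on $W'$. A central element of $S$ of order $3$ is diagonalizable over $\F_q$, so it is a scalar on $W'$. It then fixes $\pi$ pointwise, contrary to Lemma~\ref{L2.1}.

Therefore $q\not\equiv1\pmod3$, and $G$ embeds in $\PGL(3,q)\cong\SL(3,q)$. By Lemma~\ref{L5.2}, either $G$ is the whole group, or it lies in the normalizer, of order $3v$, of a Singer group. Since $v$ divides $|G|$ and $3\nmid v$, in both cases $G$ contains a Singer group. This is a cyclic group which is transitive on the lines of $\pi$, and hence on the spreads.
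\end{proof}

\end{document}
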